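\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newcommand{\subsec}[1]{\par\medskip\refstepcounter{equation}%
  \noindent\textbf{\theequation\ \ #1}\quad\ignorespaces}

\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\BF}{\mathbb F}
\newcommand{\bE}{\mathbf E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Coord}{\operatorname{Coord}}
\newcommand{\NCoh}{\operatorname{NCoh}}
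\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\Hoo}{H$_\infty$}
\newcommand{\MUP}{MU\langle 0\rangle}

\title[Norm-coherent coordinates as universal norms]
{Norm-coherent coordinates on formal deformations\\ as universal norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhu's theorem, extending one of Ando's, that each
deformation of a formal group law of finite height is $\star$-isomorphic to a
unique norm-coherent one, and functorially so. We show that a coordinate is
norm-coherent exactly when it is a norm along multiplication by $p^m$ for every
$m$. Such coordinates lift uniquely from the special fiber, as Teichm\"uller
representatives do, and they are visibly preserved by base change and by
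isogenies. The construction works directly over any complete local ring and
treats all finite subgroups at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsec{Algebraic motivations and statement of results}
Consider a complete local ring whose residue field is perfect of characteristic
$p$. Each element of the residue field has exactly one lift that is a $p^m$-th
power for every $m$, its Teichm\"uller representative
\cite[II, \S 4, Proposition 8]{Serre}. Described in this way, the
representatives are plainly closed under products and preserved by local
homomorphisms.

An isogeny of formal groups induces a norm map on functions, and over a field
of characteristic $p$ this map is a $p^r$-th power. Here we run Teichm\"uller's
argument on the coordinates of a formal group, with the norm along
multiplication by $p$ in place of the $p$-th power. Accordingly, we call a
coordinate a \emph{universal norm} if it is a norm along $[p^m]$ for every $m$.

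The outcome is a short proof of Zhu's theorem on \emph{norm-coherent}
deformations. The quotient of a deformation by a finite subgroup has two
coordinates, one given by the norm and one pulled back from the Lubin--Tate
universal deformation. Norm coherence asks that they always agree
(Definition \ref{def:nc}).

\begin{thm}[cf.~Theorems \ref{thm:nc} and \ref{thm:fun}]
\label{thm:main}
Let $G$ be a formal group law of finite height over a perfect field $k$ of
characteristic $p$, and let $F$ be a deformation of $G$ to a complete local
ring $R$.
\begin{enumerate}
\item[(i)] Exactly one formal group law $F'$ over $R$ is $\star$-isomorphic to
$F$ and norm-coherent.
\item[(ii)] It is the one whose coordinate is a universal norm.
\item[(iii)] For universal $F$, the formation of $F'$ is compatible with base
change of $G/k$, with $k$-isogenies out of $G$, and with Galois descent.
\end{enumerate}
\end{thm}

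Parts (i) and (iii), for $k$ algebraic over $\BF_p$, are
\cite[Theorem 1.2]{Zhu}. The case of the Honda law over $\BF_p$ is due to Ando
\cite[Theorem 2.5.7]{Ando95}. General perfect fields are allowed in
\cite{Zhao, Rezk} as well.

\begin{rmk}
Ando and Zhu proceed in two steps. They first solve the coherence equation for
the $p$-torsion subgroup, by successive corrections of a coordinate over the
Lubin--Tate ring. They then show that the solution is coherent for all other
subgroups. Walker \cite{Walker} related the equation to Coleman's norm operator
\cite{Coleman}. Zhao \cite{Zhao} carried out the first step by iterating such
an operator, when $R$ is a domain with $p \neq 0$. He refers to \cite{Zhu} for
the second step, and asks for an approach of this kind for general $R$
\cite[Remark 1.3]{Zhao}.

Recently Rezk \cite{Rezk} recast both steps in terms of Adams operations on
comodule algebras over Strickland's rings of subgroups. He obtains a more
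general result, the cofreeness of the Lubin--Tate ring, which Burklund,
Schlank, and Yuan had proved by other means \cite[Theorem 3.4]{BSY}.
\end{rmk}

\begin{rmk}
The works closest to ours are \cite{Zhao} and \cite{Rezk}, and several of our
ingredients are borrowed. The estimate in Lemma \ref{lem:norm}\,(iii) is a form
of Coleman's \cite[Lemma 13]{Coleman}, which Zhao also uses. The limit in
Proposition \ref{prop:lift} is Teichm\"uller's, and is akin to the Frobenius
lifting in \cite[\S 2]{Rezk}. That $[p]$ commutes with all isogenies is the
reason behind Ando's second step. The operation $\Sigma$ of
\eqref{subsec:sigma} appears in \cite[\S 3]{Rezk}.

What we add is the characterization (ii), which replaces an equation by a
property. The coherence equation refers to the universal deformation and is
twisted by an automorphism of the Lubin--Tate ring. Being a universal norm
refers only to the formal group at hand, and it survives base change and
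isogeny for formal reasons. So the construction needs no reduction to the
universal case, no twisting of coefficients, no adjunction of torsion points,
and no moduli of subgroups. Nor is there a separate second step. Coherence for
each subgroup, and each kind of functoriality, is an instance of one fact:
\emph{two universal norms with the same reduction are equal}.
\end{rmk}

\subsec{Topological motivations and statement of results}
Ando introduced norm coherence to decide when a complex orientation of a Morava
E-theory respects power operations. Combined with the criterion of Ando,
Hopkins, and Strickland \cite{AHS04}, which we quote, Theorem \ref{thm:main}
recovers the topological result of \cite{Zhu} in the following form.

\begin{cor}[cf.~\S \ref{sec:ortn}]
\label{cor:top}
An $\MUP$-orientation of the Morava E-theory of $G/k$ is an \Hoo\ map if and
only if its coordinate is a universal norm. Each coordinate on the special
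fiber is induced by exactly one such orientation.
\end{cor}

\subsec{Outline of the paper}
In \S \ref{sec:general} we collect the facts quoted in the proof of Theorem
\ref{thm:main}: the basic structure of isogenies, the existence of quotients,
and the Lubin--Tate theorem. All of them are already needed to define norm
coherence. We lift universal norms in \S \ref{sec:un}, recall the definition of
norm coherence in \S \ref{sec:nc}, and prove Theorem \ref{thm:main} in
\S \ref{sec:proof}. Corollary \ref{cor:top} is deduced in \S \ref{sec:ortn}.

\subsec{Conventions}
The prime $p$ is fixed. A complete local ring is a local ring $(R,\fm)$ with
$p \in \fm$ and $R = \varprojlim R/\fm^j$. Homomorphisms between such rings are
local. We write $\beta^*$ for base change along a ring homomorphism $\beta$,
and $\psi^*$ for pullback of functions along a map $\psi$ of formal groups. A
bar denotes reduction modulo $\fm$. Congruences of power series modulo $\fm^j$
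are coefficientwise, and limits are taken with respect to these congruences.

\section{General notions}
\label{sec:general}

\subsec{Formal groups and coordinates}
A formal group $\CF$ over $R$ is always commutative and one-dimensional, with
ring of functions $\CO_\CF \cong R\lb t\rb$ and identity section $t = 0$. A
\emph{coordinate} is a function $a_1 t + a_2 t^2 + \cdots$ with $a_1$ a unit.
We denote the set of coordinates by $\Coord(\CF)$, and the formal group law of
$\CF$ in a coordinate $x$ by $F_x$. Every coordinate on $\overline\CF$ lifts to
one on $\CF$.

\subsec{Isogenies and quotients}\label{subsec:isog}
An \emph{isogeny} is a homomorphism $\psi\colon \CF \to \CF'$ with
$\bar\psi \neq 0$. We use the following standard facts
(see \cite[\S 1]{Lubin67} and \cite[\S 5]{Str97}).
\begin{itemize}
\item In coordinates, $\bar\psi(t) = h(t^q)$, where $h$ is invertible under
composition and $q$ is a power of $p$, the \emph{degree} of $\psi$.
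\item By Weierstrass division, $1, x, \ldots, x^{q-1}$ is a basis of $\CO_\CF$
over $\CO_{\CF'}$ for any coordinate $x$. It remains a basis after base change.
\item Each finite subgroup $\CH \subset \CF$, meaning a finite free closed
subgroup scheme, is the kernel of an isogeny $f_\CH\colon \CF \to \CF/\CH$.
This isogeny is unique up to isomorphism of its target.
\end{itemize}
All our formal groups have special fiber of finite height $n \geq 1$. That is,
$[p]$ is an isogeny of degree $p^n$.

\subsec{Norms}\label{subsec:norms}
For an isogeny $\psi\colon \CF \to \CF'$ and $a \in \CO_\CF$, let $N_\psi(a)$
and $\Tr_\psi(a)$ in $\CO_{\CF'}$ be the determinant and the trace of
multiplication by $a$. The norm $N_\psi$ is multiplicative, commutes with base
change, and satisfies $N_{\psi'\psi} = N_{\psi'} N_\psi$. If $\psi$ is an
isomorphism, then $\psi^* = N_{\psi^{-1}}$. On any formal group we abbreviate
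\[
 N = N_{[p]}\colon \CO_\CF \to \CO_\CF .
\]

\subsec{Deformations}\label{subsec:def}
Let $k$ be a perfect field of characteristic $p$, with Frobenius $\sigma$. Let
$\CG$ be a formal group of height $n$ over $k$, with coordinate $x_G$ and group
law $G$. A \emph{deformation of $\CG$ to $R$} consists of a formal group $\CF$
over $R$, an embedding $i\colon k \to R/\fm$, and an isomorphism
$\eta\colon \overline\CF \to i^*\CG$. A \emph{$\star$-isomorphism}
$(\CF,i,\eta) \to (\CF',i,\eta')$ is an isomorphism $g\colon \CF \to \CF'$ with
$\eta'\bar g = \eta$.

A coordinate $x$ on $\CF$ \emph{lifts $x_G$} if $\bar x = \eta^* i^* x_G$. In
such a coordinate $\eta(t) = t$ and $F_x$ reduces to $i^*G$, and we call $F_x$
a \emph{deformation of $G$}. This is the normalization $\eta = \id$ under which
uniqueness is asserted in \cite[6.1 and Proposition 7.1]{Zhu}. A
$\star$-isomorphism between such laws is an isomorphism with
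$g(t) \equiv t \bmod \fm$. Hence the laws $\star$-isomorphic to $F_x$ are the
laws $F_y$, where $y$ runs through the lifts of $x_G$ to $\CF$.

\begin{thm}[{Lubin--Tate \cite[Theorem 3.1]{LT}}]
\label{thm:LT}
There is a deformation $\CU = (\CU,\id,\id)$ of $\CG$ to
$E = \mathbb W k\lb u_1,\ldots,u_{n-1}\rb$ with the following property. For
each deformation $\CF$ of $\CG$ to $R$, there is a unique pair consisting of a
homomorphism $\alpha\colon E \to R$ and a $\star$-isomorphism
$g\colon \CF \to \alpha^*\CU$.
\end{thm}

We say that $(\alpha,g)$ \emph{classifies} $\CF$. Lubin and Tate take $R$
Noetherian; see \cite[\S 12]{AHS04} for general $R$. Our arguments make no use
of that hypothesis on $R$.

\section{Universal norms}
\label{sec:un}

\begin{lem}
\label{lem:norm}
Let $\psi\colon \CF \to \CF'$ be an isogeny of degree $q$ over $R$.
\begin{enumerate}
\item[(i)] If $R$ is a field, then $\psi^* N_\psi(a) = a^q$ for all $a$. Thus
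$N_\psi$ is injective, and it is a ring isomorphism if $R$ is perfect.
\item[(ii)] The map $N_\psi$ takes coordinates to coordinates.
\item[(iii)] Suppose $q > 1$ and $j \geq 1$. If $x$ and $y$ are coordinates
with $x \equiv y \bmod \fm^j$, then $N_\psi x \equiv N_\psi y \bmod \fm^{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The map $\psi^*$ identifies $\CO_{\CF'}$ with
$R\lb t^q\rb \subset R\lb t\rb$. The extension of fraction fields is purely
inseparable of degree $q$. So its norm is $a \mapsto a^q$, and its trace is
zero when $q > 1$. If $R$ is perfect, every element of $R\lb t^q\rb$ is a
$q$-th power.

(ii) Let $x$ be a coordinate. By (i), the reduction of $N_\psi x$ vanishes to
order exactly one, so the linear coefficient of $N_\psi x$ is a unit. The
constant term is the determinant of $x$ on $\CO_{\ker\psi}$. In the basis
$1, x, \ldots, x^{q-1}$, the coefficient of $1$ in a function is its value at
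the identity, which is zero for multiples of $x$. So this determinant vanishes.

(iii) Write $y = x(1+c)$ with $c \equiv 0 \bmod \fm^j$. Then
$c = \sum_{l<q} \psi^*(c_l)\,x^l$ with each $c_l \equiv 0 \bmod \fm^j$, and
expanding the determinant gives
\[
 N_\psi(1+c) \equiv 1 + \sum_{l<q} c_l \Tr_\psi(x^l) \mod \fm^{2j}.
\]
The traces vanish modulo $\fm$ by the proof of (i). Hence
$N_\psi(1+c) \equiv 1 \bmod \fm^{j+1}$.
\end{proof}

\begin{defn}
A \emph{universal norm} on $\CF$ is an element of
$\bigcap_{m \geq 0} N^m \Coord(\CF)$.
\end{defn}

\subsec{Stability}\label{subsec:stable}
Base change commutes with $N$. So does $N_\psi$ for any isogeny $\psi$, because
$\psi \circ [p] = [p] \circ \psi$. Therefore \emph{base change, norms along
isogenies, and pullback along isomorphisms all preserve universal norms}.

\begin{prop}
\label{prop:lift}
Reduction modulo $\fm$ is a bijection from the universal norms on $\CF$ to the
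universal norms on $\overline\CF$.
\end{prop}

\begin{proof}
Let $x$ and $y$ be universal norms with $\bar x = \bar y$. Given $m$, write
$x = N^m x'$ and $y = N^m y'$. Then $x' \equiv y' \bmod \fm$ by Lemma
\ref{lem:norm}\,(i), so $x \equiv y \bmod \fm^{m+1}$ by Lemma
\ref{lem:norm}\,(iii). As $m$ is arbitrary, $x = y$.

Now let $\xi$ be a universal norm on $\overline\CF$. Write $\xi = N^m \xi_m$,
and lift each $\xi_m$ to any coordinate $x_m$ on $\CF$. Since $N$ is injective
on the special fiber, $N x_{m+1} \equiv x_m \bmod \fm$. By Lemma
\ref{lem:norm}\,(iii), the limits
\begin{equation}
\label{limit}
 y_s = \lim_{m \to \infty} N^m x_{m+s} \qquad (s \geq 0)
\end{equation}
exist and satisfy $N y_{s+1} = y_s$. Each $y_s$ is a coordinate reducing to
$\xi_s$. Thus $y_0 = N^s y_s$ is a universal norm reducing to $\xi$.
\end{proof}

\begin{cor}
\label{cor:lift}
On each deformation of $\CG$, exactly one universal norm lifts $x_G$.
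\end{cor}

\begin{proof}
As $k$ is perfect, $N$ permutes $\Coord(\CG)$ by Lemma \ref{lem:norm}\,(i). So
$x_G$ is a universal norm, and then so is $\eta^* i^* x_G$ by
\eqref{subsec:stable}. Apply Proposition \ref{prop:lift}.
\end{proof}

\section{Norm-coherent deformations}
\label{sec:nc}

\subsec{Pushforward along an isogeny}\label{subsec:push}
Let $(\CF,i,\eta)$ be a deformation of $\CG$, and let
$\psi\colon \CF \to \CF'$ be an isogeny of degree $p^r$. By
\eqref{subsec:isog}, $\bar\psi$ is the relative Frobenius $\Frob^r$ followed by
an isomorphism. So $\CF'$ becomes a deformation $(\CF', i\sigma^r, \eta')$ of
$\CG$, with $\eta'$ determined by
\[
 \eta' \circ \bar\psi = \Frob^r \circ\, \eta .
\]
This \emph{pushforward} is compatible with composition of isogenies. If $x$
lifts $x_G$ on $\CF$, then $N_\psi x$ lifts $x_G$ on $\CF'$. Indeed, the
reduction of $N_\psi x$ and the coordinate $\eta'^*(i\sigma^r)^* x_G$ both pull
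back along $\bar\psi$ to $\bar x^{\,p^r}$.

\subsec{Pushforward along $[p]$}\label{subsec:sigma}
This paragraph is needed only for uniqueness. On $\CG$, write
$[p] = \theta \circ \Frob^n$ with $\theta$ an isomorphism. Since $\eta$
commutes with $[p]$, pushforward along $[p]$ is the operation
\[
 \Sigma\colon (\CF,\, i,\, \eta) \longmapsto
 (\CF,\, i\sigma^n,\, i^*\theta^{-1} \circ \eta).
\]
It is invertible because $\sigma$ is, and it and its inverse respect base
change and $\star$-isomorphisms. By Theorem \ref{thm:LT} and Yoneda's lemma,
$\Sigma$ acts on classifying homomorphisms by $\alpha \mapsto \alpha\phi$ for
some \emph{automorphism} $\phi$ of $E$.

\subsec{Definition of norm coherence}
Let $\CF$ be a deformation of $\CG$ to $R$. Let $\CH$ be a finite subgroup of
$\CF$, possibly trivial, and possibly defined only after a base change
$R \to R'$ that we suppress from the notation. Regard $\CF/\CH$ as a
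deformation by pushforward along $f_\CH$, and let $(\alpha_\CH, g_\CH)$
classify it.

\begin{defn}[{cf.~\cite[\S 6]{Zhu}}]
\label{def:nc}
Let $x$ on $\CF$ and $z$ on $\CU$ be lifts of $x_G$. We say that $x$ is
\emph{norm-coherent relative to $z$} if
\begin{equation}
\label{nc}
 N_{f_\CH}(x) = g_\CH^*\, \alpha_\CH^*\, z
\end{equation}
for every $\CH$. We call $x$, and the law $F_x$, \emph{norm-coherent} if this
holds for some $z$.
\end{defn}

\begin{rmk}
In the notation of \cite{Zhu}, the group law of $z$ is $F_\univ$, the group law
of $N_{f_\CH}(x)$ is $F_x/H$, and $\alpha_\CH$ is $\alpha_r t_r$. Equation
\eqref{nc} says that $g_\CH(t) = t$ in these coordinates, which is Zhu's
condition $l_H = f_H$.

The choice of $F_\univ$ is tacit in that definition, and it is modified in the
course of Zhu's proof. It must be allowed to vary, since for trivial $\CH$ the
condition says that $F_x$ is a base change of $F_\univ$. We prove each half of
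the theorem in its strongest form: existence with a single $z$ that serves for
all $\CF$, and uniqueness with $z$ arbitrary.
\end{rmk}

\section{Existence, uniqueness, and functoriality}
\label{sec:proof}

By \eqref{subsec:def}, the following gives parts (i) and (ii) of Theorem
\ref{thm:main}, with $F' = F_y$.

\begin{thm}[{cf.~\cite[Proposition 7.1]{Zhu}}]
\label{thm:nc}
Let $\CF$ be a deformation of $\CG$ to $R$. Let $y$ on $\CF$ and $w$ on $\CU$
be the universal norms that lift $x_G$. Then $y$ is norm-coherent relative to
$w$, and no other lift of $x_G$ to $\CF$ is norm-coherent.
\end{thm}

\begin{proof}
\textbf{Existence.} By \eqref{subsec:stable} and \eqref{subsec:push}, both
$N_{f_\CH}(y)$ and $g_\CH^*\alpha_\CH^* w$ are universal norms that lift $x_G$
on $\CF/\CH$. By Corollary \ref{cor:lift} they are equal.

\smallskip
\textbf{Uniqueness.} Let $x$ be norm-coherent relative to $z$, and write
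$w = z + \sum_{j \geq 1} c_j z^j$ with $c_j \in E$. Take $\CH = \CF[p^m]$ with
$m \geq 0$. We may take $f_\CH = [p^m]$, and then
$\alpha_\CH = \alpha\phi^m$ by \eqref{subsec:sigma}, where $\alpha$ classifies
$\CF$. Applying $g_\CH^*\alpha_\CH^*$ to the expansion of $w$, and using
\eqref{nc} for both $y$ and $x$, we get
\begin{equation}
\label{compare}
 N^m y = N^m x + \sum_{j \geq 1} \alpha\phi^m(c_j)\,(N^m x)^j .
\end{equation}
Now $N^m y \equiv N^m x \bmod \fm^{m+1}$ by Lemma \ref{lem:norm}\,(iii). So
every $c_j$ lies in the ideal
\[
 J = \{\, c \in E : \alpha\phi^m(c) \to 0 \text{ as } m \to \infty \,\}.
\]
This ideal satisfies $\phi(J) = J$, and it is finitely generated because $E$ is
Noetherian. Given $s$, it follows that
$\alpha(J) = \alpha\phi^m(J) \subset \fm^s$ for large $m$. Hence
$\alpha(J) = 0$, and \eqref{compare} with $m = 0$ reads $y = x$.
\end{proof}

\begin{rmk}
\label{rmk:self}
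In topology one has $\CF = \CU$ and $x = z$, and uniqueness is quicker still.
Equation \eqref{nc} for $\CH = \CU[p]$ reads $Nz = Tz$, where
$T = g_\CH^*\phi^*$ is a bijection of $\Coord(\CU)$ that commutes with $N$.
This one equation gives $z = N^m T^{-m} z$ for all $m$, so $z$ is a universal
norm.
\end{rmk}

\begin{ex}
By \eqref{limit}, the norm-coherent coordinate is $y = \lim N^m x_m$, where
$x_m$ is any lift of $N^{-m} x_G$. The $m$-th term is correct modulo
$\fm^{m+1}$. For the Honda law we have $[p]_G(t) = t^{p^n}$, so $N x_G = x_G$
by Lemma \ref{lem:norm}\,(i). Then $y = \lim N^m x$ for any lift $x$ of $x_G$,
and $Ny = y$. These are Zhao's formula \cite[\S 3]{Zhao} and Ando's equation.
\end{ex}

\subsec{Functoriality of norm coherence}
We now let $\CG/k$ and $x_G$ vary, and write $\CU(\CG)$ and $E(\CG)$ for the
universal deformation and its base. Let $\NCoh(\CG)$ be the set of coordinates
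on $\CU(\CG)$ that are norm-coherent as lifts of their own reductions. By
Theorem \ref{thm:nc}, these are the universal norms on $\CU(\CG)$, and
reduction is a bijection $\NCoh(\CG) \to \Coord(\CG)$. Let $\tau$ be its
inverse. Part (iii) of Theorem \ref{thm:main} is the naturality of this
bijection, in the following sense.

\begin{thm}[{cf.~\cite[\S 7]{Zhu}}]
\label{thm:fun}
Let $\xi \in \Coord(\CG)$.
\begin{enumerate}
\item[(i)] Let $e\colon k \to K$ be a map of perfect fields and
$\lambda\colon \CG' \to e^*\CG$ an isomorphism over $K$. Let $(\beta,g)$
classify the deformation $(\CU(\CG'), e, \lambda)$ of $\CG$. Then
\[
 g^*\beta^*\,\tau(\xi) = \tau(\lambda^* e^* \xi).
\]
\item[(ii)] Let $\psi\colon \CG \to \CG'$ be an isogeny over $k$. Suppose that
$\alpha\colon E(\CG) \to R$ and $\alpha'\colon E(\CG') \to R$ induce the same
map $i\colon k \to R/\fm$, and that
$\Psi\colon \alpha^*\CU(\CG) \to \alpha'^*\CU(\CG')$ is an isogeny reducing to
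$i^*\psi$. Then
\[
 N_\Psi\, \alpha^*\tau(\xi) = \alpha'^*\,\tau(N_\psi \xi).
\]
\item[(iii)] Let $K/k$ be a Galois extension with group $\Gamma$, acting on
$\NCoh(\CG_K)$ through \textup{(i)}. Then $\tau$ is $\Gamma$-equivariant, and
base change identifies $\NCoh(\CG)$ with $\NCoh(\CG_K)^\Gamma$, naturally in
$\CG/k$ and $K/k$.
\end{enumerate}
\end{thm}

By Lemma \ref{lem:norm}\,(i), the coordinate $N_\psi\xi$ in (ii) is the one
that pulls back to $\xi^{\deg\psi}$. This is how coordinates are pushed forward
in \cite{Zhu}, where $\Psi$ is taken to be the universal lift of $\psi$.

\begin{proof}
In (i) and in (ii), the two sides are universal norms by \eqref{subsec:stable},
and they have the same reduction. They are equal by Proposition
\ref{prop:lift}.

Thus $\tau$ matches base change, the Galois action, and pushforward on $\NCoh$
with the same operations on $\Coord$, and it suffices to check (iii) for
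$\Coord$. There it holds because $K\lb t\rb^\Gamma = k\lb t\rb$, and because
base change is transitive and commutes with norms.
\end{proof}

\section{Universal norms and \texorpdfstring{\Hoo}{H-infinity} complex orientations}
\label{sec:ortn}

\subsec{Set-up}
Let $\bE$ be the Morava E-theory of $\CG/k$, so that $\pi_0\bE = E$ and the
formal group of $\bE$ is $\CU$. Maps $\MUP \to \bE$ of homotopy commutative
ring spectra correspond bijectively to coordinates $z$ on $\CU$.

We quote the criterion of \cite[Propositions 4.13 and 6.1, and \S 12]{AHS04};
see \cite[\S 8]{Zhu} for a comparison of notation. The map corresponding to $z$
is \Hoo\ if and only if \eqref{nc} holds, with $\CF = \CU$ and $x = z$, for
every subgroup $\CH$ that is the divisor of a level structure. The universal
level structures are defined over finite free local extensions of $E$, and the
divisor of a full level-$p$ structure is $\CU[p]$ \cite[\S 7]{Str97}.

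\begin{proof}[Proof of Corollary \ref{cor:top}]
If $z$ is a universal norm, then it is norm-coherent relative to itself by
Theorem \ref{thm:nc}, so the orientation is \Hoo. Conversely, suppose that the
orientation is \Hoo. Then \eqref{nc} holds for $\CU[p]$ over a finite free
extension of $E$, and hence over $E$. So $z$ is a universal norm by Remark
\ref{rmk:self}. The last assertion now follows from Corollary \ref{cor:lift}.
\end{proof}

\end{document}
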